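\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\begin{document}

\title{2-dimensional HQFTs and surface subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invariants of surfaces produced by 2-dimensional Homotopy Quantum Field Theories (HQFTs) with an arbitrary target $X$, without assuming semisimplicity. In genus at least two, the non-semisimple part of any HQFT vanishes on all maps of closed surfaces that are not $\pi_1$-injective. This determines exactly which of these maps can be distinguished by HQFTs. In the opposite direction, we construct non-semisimple HQFTs detecting $\pi_1$-injective maps. Those obtained by degenerating semisimple HQFTs detect precisely the surfaces which realize the Gromov--Thurston norm in a finite covering of $X$. For a closed hyperbolic 3-manifold $X$, these are all the $\pi_1$-injective surfaces.
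\end{abstract}

\maketitle

\section*{Introduction}

A Topological Quantum Field Theory, in the sense of Atiyah \cite{at}, computes a numerical invariant of a closed manifold from the pieces into which the manifold is cut. Homotopy Quantum Field Theories (HQFTs), introduced by Turaev \cite{tu1, tu2}, do the same for maps from manifolds to a fixed space $X$. In particular, a 2-dimensional HQFT $\tau$ assigns a scalar $\tau(W,f)$ to each homotopy class of maps $f$ from a closed oriented surface $W$ to $X$. It is natural to ask what these scalars can tell us about $f$.

Most of the work on 2-dimensional HQFTs describes them in algebraic terms. This was done by Turaev \cite{tu1} for aspherical $X$ and by Brightwell and Turner \cite{bt} for simply connected $X$. For general $X$, Staic and Turaev \cite{st} introduced twisted Frobenius algebras; see also \cite{pt, gr}. Such descriptions do not say which invariants arise. To our knowledge, this has been understood in two situations. Semisimple HQFTs evaluate cohomology classes on the lifts of $f$ to finite coverings of $X$; see \cite{tu1} for aspherical targets and \cite{btw} for theories of rank one. When $X$ is a point, the non-semisimple part of a theory is zero on surfaces of genus $g\geq 2$; see \cite{sa, kok}.

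In this paper we treat all HQFTs and all targets, in genus $g\geq 2$. The answer is governed by the surface subgroups of $G=\pi_1(X)$. Call $(W,f)$ {\it essential} if $f$ is injective on $\pi_1$. Every HQFT is a direct sum of a semisimple HQFT and a {\it radical} one, that is, one without semisimple summands. Our main result (Theorem~\ref{vanish}) is that {\it a radical HQFT vanishes on every inessential closed surface of genus $g\geq 2$}. Hence for any HQFT $\tau$ there are finite coverings $X_j\to X$, scalars $z_j$ and 2-cohomology classes $\theta_j$ of $X_j$ such that on all these surfaces
$$\tau(W,f)=\sum_j \ \sum_{\tilde f:W\to X_j} z_j^{\,g-1}\,\theta_j(\tilde f_*[W]),$$
where $\tilde f$ runs over the lifts of $f$. This decides when two inessential surfaces can be told apart by an HQFT (Theorem~\ref{separate}). If $G$ has no surface subgroups, then the formula gives all the invariants in genus $g\geq 2$. For any $X$, the scalar $\tau(W,f)$ depends only on the genus, the image $H$ of $\pi_1(W)$, and the homology class of $W$ in the covering of $X$ with group $H$ (Theorem~\ref{type}). For aspherical $X$, the last two data are the stable invariants of $f$, see \cite{li, dt}. Thus 2-dimensional HQFTs do not see unstable phenomena in genus $g\geq 2$. A similar statement in dimension four was proved by Reutter \cite{re} under the assumption of semisimplicity.

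Radical HQFTs do see essential surfaces. We construct such theories from bounded cohomology classes, and prove for every $X$ that {\it the radical degenerations of semisimple HQFTs detect exactly the surfaces that realize the Gromov--Thurston norm in a finite covering of $X$} (Theorem~\ref{degen}). It follows that a surface of genus $g\geq 2$ in a closed hyperbolic 3-manifold is essential if and only if some radical HQFT is non-zero on it. A second construction detects all malnormal surface subgroups and, in positive characteristic, all quasiconvex surface subgroups of hyperbolic groups. Some hypothesis is needed in such statements: we give an essential surface on which all radical HQFTs vanish. We do not have an exact criterion for detection by an arbitrary radical HQFT that is valid for all $X$.

The proof of the main theorem combines two ideas. The first extends the familiar fact that the handle element of a Frobenius algebra lies in its socle. The second is to make a curve simple in a finite covering. It goes back to Scott \cite{sc}, and Calegari \cite{ca1} used it to show that norm-minimizing surfaces are essential; for coverings of prime power degree, compare \cite{mp}. The new point is that the non-vanishing of an HQFT invariant is inherited by sufficiently many coverings of the surface.

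Section~\ref{alg} contains two algebraic constructions of radical theories. In Section~\ref{prel} we collect the facts on HQFTs that we need and compute the semisimple invariants. Section~\ref{van} is devoted to the vanishing theorem and its consequences. In Section~\ref{ess} we study the detection of essential surfaces.

Below, $K$ is an algebraically closed field; this is no restriction on the invariants, since scalars may be extended. The space $X$ is a connected CW-complex with base point $x_0$. Surfaces are compact and oriented, and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$.

\section{Radical crossed algebras}\label{alg}

\subsection{Preliminaries}\label{crossed}
A finite-dimensional commutative $K$-algebra $R$ is a product of local algebras. We call $R$ {\it radical} if none of these factors is a field. Let $J$ be the nilradical of $R$. In a local factor that is not a field, no unit annihilates the maximal ideal. Therefore
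\begin{equation}\label{ann}
\Ann(J)\subset J \quad\text{if $R$ is radical.}
\end{equation}

Let $G$ be a group and let $\Lambda$ be a field or a valuation ring. A {\it crossed $G$-algebra} over $\Lambda$ is an associative unital $G$-graded algebra $V=\oplus_{\alpha\in G}V_\alpha$, with all $V_\alpha$ free of finite rank, endowed with a linear form $\epsilon:V_1\to\Lambda$ and an action $\varphi$ of $G$ by algebra automorphisms preserving $\epsilon$. One requires, for all $\alpha,\beta\in G$, that

1) the pairing $V_\alpha\times V_{\alpha^{-1}}\to \Lambda$, $(u,v)\mapsto \epsilon(uv)$ is perfect;

2) $\varphi_\beta(V_\alpha)=V_{\beta\alpha\beta^{-1}}$, and $\varphi_\beta$ is the identity on $V_\beta$;

3) $vu=\varphi_\beta(u)v$ for $u\in V$ and $v\in V_\beta$;

4) if $\mu_w$ is left multiplication by $w\in V_{[\alpha,\beta]}$, then
$$\Tr(\mu_w\varphi_\beta:V_\alpha\to V_\alpha)=\Tr(\varphi_\alpha^{-1}\mu_w:V_\beta\to V_\beta).$$
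These are the crossed Frobenius algebras of \cite{tu1,tu2}. Given dual bases $\{v_j\}$ of $V_\beta$ and $\{v^j\}$ of $V_{\beta^{-1}}$, set
$$\omega(\alpha,\beta)=\sum_j\varphi_\alpha(v_j)\,v^j\in V_{[\alpha,\beta]}.$$
Let $\Pi_g=\langle a_1,b_1,\dots,a_g,b_g\mid \prod_i[a_i,b_i]\rangle$. For a homomorphism $\rho:\Pi_g\to G$, set
\begin{equation}\label{Z}
Z_V(\rho)=\epsilon\Bigl(\,\prod_{i=1}^g\omega(\rho(a_i),\rho(b_i))\Bigr).
\end{equation}

\subsection{Algebras derived from bounded cocycles}
A real 2-cocycle $c$ on a group $H$ is {\it admissible} if for all $\alpha,\beta\in H$,
$$|c(\alpha,\beta)|\leq 1,\quad c(\alpha,1)=c(1,\alpha)=c(\alpha,\alpha^{-1})=0,\quad c(\beta,\alpha)=c(\beta\alpha\beta^{-1},\beta).$$
Consider the central extension of $H$ by $\RR$ determined by $c$, with its canonical section $\sigma$. The last condition says that $\sigma(\beta)\sigma(\alpha)\sigma(\beta)^{-1}=\sigma(\beta\alpha\beta^{-1})$. In particular, $c$ is invariant under simultaneous conjugation of its arguments. For $\rho:\Pi_g\to H$, set
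$$c(\rho)=\prod_i[\sigma\rho(a_i),\sigma\rho(b_i)]\in\RR .$$
Up to a universal sign, this is the value of the class of $\rho^*c$ on the fundamental class. The sign will not matter, because $-c$ is admissible together with $c$.

Let $F=K((t^{\RR}))$ be the field of Hahn series. It is algebraically closed, and its valuation ring $\OO$ has residue field $K$.

\begin{lemma}\label{lattice}
Every admissible cocycle $c$ on $H$ determines a crossed $H$-algebra $L$ over $\OO$ with $L_1\otimes F\cong F\times F$ and with trivial action of $H$ on $L_1$. Its reduction $\bar L=L\otimes K$ has a basis consisting of the unit $1_L$, a vector $x\in \bar L_1$, and vectors $e_\alpha,e'_\alpha\in\bar L_\alpha$ for $\alpha\neq 1$. The only non-zero products of basis vectors other than $1_L$ are
$$e_\alpha e_{\alpha^{-1}}=x,\qquad e'_\alpha e'_{\alpha^{-1}}=-x,\qquad e_\alpha e_\beta=e_{\alpha\beta}\ \text{ if }\ c(\alpha,\beta)=1.$$
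Moreover, $\epsilon(1_L)=0$, $\epsilon(x)=1$, and $H$ acts by conjugating the subscripts. For $g\geq 2$,
\begin{equation}\label{ZL}
Z_{\bar L}(\rho)=1 \ \text{ if } c(\rho)=2g-2,\qquad Z_{\bar L}(\rho)=0\ \text{ otherwise.}
\end{equation}
\end{lemma}

\begin{proof}
Consider two algebras over $F$ with bases $\{u_\alpha\}_{\alpha\in H}$ and $\{u'_\alpha\}_{\alpha\in H}$, where
$$u_\alpha u_\beta=t^{-c(\alpha,\beta)}u_{\alpha\beta},\quad \epsilon(u_1)=t^{-2},\qquad u'_\alpha u'_\beta=u'_{\alpha\beta},\quad \epsilon(u'_1)=-t^{-2}.$$
Let $H$ act by conjugating the subscripts. These are rescaled twisted group algebras, and they are crossed $H$-algebras, see \cite{tu1} or \cite[Lemma 4.1]{st}. So is their direct product. Let $L$ be the $\OO$-submodule of this product spanned by
$$1_L=u_1+u'_1,\qquad x=t^2u_1,\qquad e_\alpha=tu_\alpha,\qquad e'_\alpha=tu'_\alpha\qquad(\alpha\neq 1).$$
For $\alpha,\beta,\alpha\beta\neq 1$ we have
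$$x^2=t^2x,\qquad xe_\alpha=e_\alpha x=t^2e_\alpha,\qquad e_\alpha e_\beta=t^{1-c(\alpha,\beta)}e_{\alpha\beta},\qquad e'_\alpha e'_\beta=te'_{\alpha\beta},$$
$$e_\alpha e_{\alpha^{-1}}=x,\qquad e'_\alpha e'_{\alpha^{-1}}=t^2\,1_L-x,\qquad \epsilon(1_L)=0,\qquad\epsilon(x)=1.$$
The product of any $e'_\alpha$ with $x$ or with any $e_\beta$, in either order, is zero. Since $c\leq 1$, the module $L$ is an $H$-invariant subalgebra. The pairings in Axiom 1 have determinant $-1$ in the given bases, and the other axioms are inherited from $L\otimes F$. Reducing the formulas above, we obtain the description of $\bar L$.

In the two factors of $L\otimes F$ we have $\omega(\alpha,\beta)=t^2[u_\alpha,u_\beta]$ and $\omega(\alpha,\beta)=-t^2[u'_\alpha,u'_\beta]$, respectively. Hence
$$Z_L(\rho)=t^{2g-2-c(\rho)}+(-t^2)^{g-1}.$$
This element lies in $\OO$, and its residue is given by \eqref{ZL}.
\end{proof}

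\subsection{Induction from subgroups of infinite index}
Let $H$ be a subgroup of $G$ and $S=G/H$. Denote by $S^\alpha$ the set of points of $S$ fixed by $\alpha\in G$. Recall that $H$ is {\it malnormal} if $|S^\alpha|\leq 1$ for all $\alpha\neq 1$. If the image of $\rho:\Pi_g\to G$ fixes $s=yH$, we obtain a homomorphism $\rho_s=y^{-1}\rho y:\Pi_g\to H$, well defined up to conjugation in $H$.

\begin{lemma}\label{induce}
Let $c$ be an admissible cocycle on $H$. Assume that $S^\alpha$ is finite for all $\alpha\neq 1$, and that either $H$ is malnormal or $K$ has characteristic $p>0$. Then there is a crossed $G$-algebra $V$ over $K$ with $V_1=K[x]/(x^2)$ such that, for $g\geq 2$, the scalar $Z_V(\rho)$ is the number of points $s\in S$ fixed by $\rho(\Pi_g)$ and satisfying $c(\rho_s)=2g-2$.
\end{lemma}

\begin{proof}
For $s=yH$, transport $c$ to a cocycle $c_s$ on the stabilizer $G_s=yHy^{-1}$. It does not depend on the choice of $y$. Let $\bar L^s$ be the corresponding crossed $G_s$-algebra from Lemma~\ref{lattice}.

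For $\alpha\neq 1$ we define a finite set $T_\alpha=T_{\alpha^{-1}}$. If $H$ is malnormal, then $T_\alpha$ consists of the positive integers not exceeding $2-|S^\alpha|$. Otherwise, $T_\alpha$ is the disjoint union of $p-1$ copies of $S^\alpha$ and $\{1,2\}$. Any $\beta\in G$ induces a bijection $T_\alpha\to T_{\beta\alpha\beta^{-1}}$, acting on the copies of $S^\alpha$ as on $S$ and fixing the integers. If $\beta$ commutes with $\alpha$, then in both cases
\begin{equation}\label{fix}
\text{the number of fixed points of $\beta$ in $S^\alpha\amalg T_\alpha$ equals $2$ in $K$.}
\end{equation}

Let $V_1$ have basis $1_V,x$, with $\epsilon(1_V)=0$ and $\epsilon(x)=1$. For $\alpha\neq 1$, let $V_\alpha$ have basis $\{e_{\alpha,s}\}_{s\in S^\alpha}\cup\{n_{\alpha,k}\}_{k\in T_\alpha}$. The group $G$ fixes $V_1$ and acts on the subscripts. The vector $1_V$ is the unit, and the only other non-zero products of basis vectors are
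$$e_{\alpha,s}\,e_{\alpha^{-1},s}=n_{\alpha,k}\,n_{\alpha^{-1},k}=x,\qquad e_{\alpha,s}\,e_{\beta,s}=e_{\alpha\beta,s}\ \text{ if }\ c_s(\alpha,\beta)=1.$$
Thus, for fixed $s$, the vectors $x$ and $e_{\alpha,s}$ multiply as $x$ and $e_\alpha$ do in $\bar L^s$.

A product of three basis vectors other than $1_V$ is zero for both bracketings, unless all three are of the form $e_{\alpha,s}$ with the same $s$. In that case it is computed in $\bar L^s$. So $V$ is associative. Clearly, $G$ acts by automorphisms preserving $\epsilon$, and Axioms 1 and 2 hold.

Consider Axiom 3 for $v=e_{\beta,s}$ and $u=e_{\alpha,s'}$. Since $\beta s=s$, both sides vanish unless $s'=s$, and then the identity holds in $\bar L^s$. For $v=n_{\beta,k}$ and $u\neq 1_V$, both sides vanish unless $u\in V_{\beta^{-1}}$, and then $\varphi_\beta(u)=u$ and $uv=vu$. The remaining cases are immediate.

We check Axiom 4 when $w$ is a basis vector. If $w=1_V$, then $\alpha$ and $\beta$ commute, and both traces are equal to $2$ by \eqref{fix} and the definition of $V_1$. If $w=x$, both traces are zero. Otherwise $[\alpha,\beta]\neq 1$, so that $\alpha,\beta\neq 1$. If $w=n_{[\alpha,\beta],k}$, both operators are zero. Let $w=e_{[\alpha,\beta],s}$. The operator $\mu_w\varphi_\beta$ can have a non-zero diagonal entry only at $e_{\alpha,s}$, and $\varphi_\alpha^{-1}\mu_w$ only at $e_{\beta,s}$. In both cases this requires $\alpha,\beta\in G_s$. If $\alpha,\beta\in G_s$, the two traces coincide with the corresponding traces in $\bar L^s$, and hence are equal.

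It remains to compute $Z_V(\rho)$. Every $\omega(\alpha,\beta)$ lies in the span of the basis vectors other than $1_V$, and $x$ annihilates this span. If $[\rho(a_i),\rho(b_i)]=1$ for some $i$, then the $i$-th factor in \eqref{Z} is a multiple of $x$. As $g\geq 2$, we get $Z_V(\rho)=0$, and in the same way $Z_{\bar L}(\rho_s)=0$ for all $s$ fixed by $\rho(\Pi_g)$. If $[\alpha,\beta]\neq 1$, then
$$\omega(\alpha,\beta)=\sum_{s\in S^\beta}e_{\alpha\beta\alpha^{-1},\alpha s}\,e_{\beta^{-1},s}=\sum_{s\in S^\alpha\cap S^\beta}e_{\alpha\beta\alpha^{-1},s}\,e_{\beta^{-1},s}.$$
The $s$-th term of the last sum is a multiple of $e_{[\alpha,\beta],s}$ and equals the vector $\omega(\alpha,\beta)$ of $\bar L^s$. Terms with different $s$ annihilate each other. So in all cases $Z_V(\rho)=\sum_s Z_{\bar L}(\rho_s)$, where $s$ runs over the points fixed by $\rho(\Pi_g)$. Now apply \eqref{ZL}.
\end{proof}

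\section{Preliminaries on HQFTs}\label{prel}

\subsection{HQFTs}\label{hqft}
From now on $G=\pi_1(X,x_0)$. By an {\it HQFT} we mean a 2-dimensional HQFT with target $X$, as defined in \cite{tu2} and \cite[Section 2.1]{st}. It assigns a finite-dimensional vector space $V_M$ to each pointed closed oriented 1-manifold $M$ with a pointed map to $X$. It assigns a linear map $\tau(W)=\tau(W,f)$ to each {\it $X$-surface}, that is, a cobordism $W$ between such manifolds with a map $f:W\to X$. These assignments respect homeomorphisms, disjoint unions and gluing, the cylinders give identity maps, and $\tau(W)$ is invariant under homotopies of $f$ constant on $\partial W$. The ground ring is $K$ unless stated otherwise. Over a valuation ring, the modules $V_M$ are free of finite rank.

Two closed $X$-surfaces are {\it equivalent} if they differ by an orientation preserving homeomorphism and a homotopy. We use the following facts from \cite{tu1,tu2}.

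(A) The spaces assigned to $M$ and $-M$ are dual. So we may regard all components of $\partial W$ as incoming, and $\tau(W)$ as a multilinear form. When these components are labelled by vectors, we write $v$ for their tensor product and $\tau(W)(v)$ for the value of the form.

(B) Let $M$ be a simple closed curve in the interior of $W$, pointed after a homotopy of $f$. Cutting along $M$ and keeping the labels $v$, we obtain an operator $P:V_M\to V_M$, and $\tau(W)(v)=\Tr (P)$.

(C) HQFTs can be added, and pulled back along maps of targets. Given $z\in K^*$ and $\theta\in H^2(X;K^*)$, there is an HQFT with value $z^{g-1}\theta(f_*[W])$ on closed connected $X$-surfaces of genus $g$. An HQFT whose target is a connected finite covering of $X$ has a {\it transfer} to $X$. The value of the transfer on a closed $X$-surface is the sum of the values on all its lifts.

(D) Every crossed $G$-algebra $V$ underlies an HQFT with target $K(G,1)$. We pull it back along the canonical map $X\to K(G,1)$. Cutting a closed connected $X$-surface of genus $g\geq1$ into $g$ one-holed tori and a sphere with holes, we see that the value on it is $Z_V(f_*)$. Here $\pi_1(W)$ is identified with $\Pi_g$ compatibly with the orientation.

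\subsection{Insertions}
Let $\tau$ be an HQFT and let $R$ be the space assigned to the circle with the constant map to $x_0$. The surfaces mapped to $x_0$ make $R$ a commutative Frobenius algebra; let $\epsilon$ be its counit. A loop representing $\alpha\in G$, composed with the projection $S^1\times[0,1]\to[0,1]$, gives an automorphism $\varphi_\alpha$ of $R$. This is an action of $G$ by algebra automorphisms preserving $\epsilon$, see \cite[Section 3]{st}. For the HQFTs in (D), we have $R=V_1$. We call $\tau$ {\it semisimple} or {\it radical} if $R$ is so.

After a homotopy, we may assume that $f$ carries any given disjoint small discs in the interior of $W$ to $x_0$. To {\it insert} $r\in R$ at such a disc is to remove the disc and label the new boundary circle by $r$. We write $\tau(W;r)$ for the result. Inserting the unit changes nothing. Suppose that two such discs are joined by an arc whose image in $X$ represents $\alpha$. Up to homotopy, a neighbourhood of the discs and the arc becomes, after removal of the discs, a constant pair of pants with the cylinder defining $\varphi_\alpha$ attached. With a suitable direction of the arc, this gives the following rule.

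(E) The insertions of $r$ and $r'$ at the two discs can be replaced by the single insertion of $r\varphi_\alpha(r')$ at the first disc.

Let $e\in R$ be a $G$-invariant idempotent. By (E), the insertion of $e$ in a connected $X$-surface does not depend on the place, and inserting $e$ twice is the same as inserting it once. So the cylinder over a circle $M$ with $e$ inserted is a projector of $V_M$. The images of these projectors form an HQFT with algebra $eR$, whose value on a connected $X$-surface $W$ is $\tau(W;e)$. Take for $e$ the sum of the units of those local factors of $R$ that are fields. Applying the construction to $e$ and $1-e$, we obtain a splitting
\begin{equation}\label{split}
\tau=\tau^{\rm ss}\oplus\tau^{\rm rad}
\end{equation}
into a semisimple and a radical HQFT. On connected surfaces the values of the two summands are added.

\subsection{Semisimple HQFTs}\label{semis}
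Let $\tau$ be semisimple, so that $R=\oplus_{i\in I}Ke_i$ with orthogonal idempotents $e_i$. The action of $G$ on $I$ defines a finite covering of $X$ with fibre $I$ over $x_0$. Let $X_1,\dots,X_m$ be its components. The scalar $\epsilon(e_i)$ is non-zero and depends only on the component $X_j$ containing $i$; denote it by $z_j^{-1}$.

Let $W$ be a closed connected surface with a map $\tilde f:W\to X_j$. Deform $\tilde f$ so that a disc is carried to a point $i\in I$. Project to $X$ and set $\tau_j(W,\tilde f)=\tau(W;e_i)$. By (E), this does not depend on the disc or on the deformation. Extend $\tau_j$ multiplicatively to disconnected surfaces. The next lemma is known for aspherical $X$ \cite{tu1}, and its proof follows the surgery argument of \cite{btw}.

\begin{lemma}\label{ss}
There are classes $\theta_j\in H^2(X_j;K^*)$ such that $\tau_j(W,\tilde f)=z_j^{\,g-1}\theta_j(\tilde f_*[W])$ for all closed connected $X_j$-surfaces of any genus $g$. For a closed connected $X$-surface $(W,f)$ of genus $g$,
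\begin{equation}\label{formula}
\tau(W,f)=\sum_{j=1}^m\ \sum_{\tilde f:W\to X_j}z_j^{\,g-1}\,\theta_j(\tilde f_*[W]),
\end{equation}
where $\tilde f$ runs over the lifts of $f$.
\end{lemma}

\begin{proof}
Set $\theta_j(W,\tilde f)=z_j^{\chi(W)/2}\tau_j(W,\tilde f)$. This is equal to $1$ on a constant sphere. Suppose that $\tilde f$ carries an annulus in $W$ to a point $i\in I$. Let $W^*$ be obtained by replacing this annulus with two constant discs. The identity of $R$ is the map $r\mapsto\sum_k\epsilon(e_k)^{-1}\epsilon(e_kr)e_k$. Inserting $e_i$ next to the annulus and using (E), we obtain $\tau_j(W)=z_j\tau_j(W^*)$. Since $\chi(W^*)=\chi(W)+2$, we have $\theta_j(W)=\theta_j(W^*)$.

An oriented bordism over $X_j$ decomposes into handles, and the map can be made constant on each handle in turn. So bordant surfaces are related by homotopies, homeomorphisms, the surgeries just considered and their inverses, and the addition or deletion of constant spheres. Hence $\theta_j$ is a multiplicative bordism invariant. The 2-dimensional oriented bordism group of $X_j$ is $H_2(X_j)$, and $K^*$ is divisible. Thus $\theta_j\in\Hom(H_2(X_j),K^*)=H^2(X_j;K^*)$.

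Finally, $\tau(W)=\sum_{i\in I}\tau(W;e_i)$. For $\alpha\in f_*(\pi_1(W))$, rule (E) gives $\tau(W;e_i)=\tau(W;e_i\varphi_\alpha(e_i))$. So only the indices $i$ fixed by $f_*(\pi_1(W))$ contribute, and these correspond bijectively to the lifts of $f$.
\end{proof}

\section{Radical HQFTs and inessential surfaces}\label{van}

\subsection{Compressible surfaces}
Let $\tau$ be an HQFT and let $J$ be the nilradical of its algebra $R$. For a surface $W$, let $\widehat W$ be the closed surface obtained by capping off $\partial W$ with discs. The map $f$ need not extend to $\widehat W$.

\begin{lemma}\label{socle}
Let $W$ be a connected $X$-surface of positive genus. Then $\tau(W;r)=0$ for all $r\in J$. If one component of $\partial W$ is outgoing and is mapped to $x_0$, and the others are labelled, then the resulting vector $y\in R$ lies in $\Ann(J)$.
\end{lemma}

\begin{proof}
Fix labels $v$ and cut $W$ along a non-separating simple closed curve that misses the insertion. By (B), $\tau(W;r)(v)=\Tr(P)$, where $P$ is the operator of the cut surface. The operator $P^n$ is given by a chain of $n$ copies of the cut surface. This chain is connected and carries $n$ insertions of $r$. By (E), they can be replaced by one insertion of a product of $n$ translates of $r$ under $G$. The ideal $J$ is $G$-invariant and nilpotent. Therefore $P^n=0$ for large $n$, and $\Tr(P)=0$.

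To prove the second claim, cap off the outgoing circle with a constant disc. The first claim gives $\epsilon(yr)=0$ for all $r\in J$. Since $J$ is an ideal and the Frobenius form is non-degenerate, $yJ=0$.
\end{proof}

\begin{lemma}\label{compress}
Let $\tau$ be radical and let $(W,f)$ be a connected $X$-surface of genus at least $2$. Suppose that $W$ contains a simple closed curve $C$ which is not contractible in $\widehat W$ and on which $f$ is null-homotopic. Then $\tau(W)=0$.
\end{lemma}

\begin{proof}
If $C$ is non-separating, choose a simple closed curve $C'$ crossing it once. The boundary of a regular neighbourhood of $C\cup C'$ represents the commutator of $C$ and $C'$. So $f$ is null-homotopic on it, and we replace $C$ by this boundary. Thus we may assume that $C$ separates $W$ into two surfaces of positive genus.

Deform $f$ so that $f(C)=x_0$, and fix labels $v$. Then $\tau(W)(v)=\epsilon(y_1y_2)$, where $y_1,y_2\in R$ are the vectors of the two parts. By Lemma~\ref{socle} and \eqref{ann}, $y_1\in\Ann(J)$ and $y_2\in J$. Hence $y_1y_2=0$.
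\end{proof}

\subsection{The vanishing theorem}
The kernel of $f_*$ need not contain a simple closed curve. We therefore pass to coverings of $W$. We use two classical facts. Fundamental groups of orientable surfaces are residually free \cite{ba}, and hence are residually finite $p$-groups for every prime $p$. A non-trivial commutator in a free group is not a proper power \cite{sch}; by residual freeness, the same is true in these surface groups.

\begin{theorem}\label{vanish}
Let $\tau$ be a radical HQFT and let $(W,f)$ be a connected $X$-surface of genus at least $2$ with $\tau(W)\neq 0$. If $W$ is closed, then $f_*:\pi_1(W)\to G$ is injective. More generally, let $T$ be a connected subsurface of the interior of $W$ such that $\chi(T)<0$ and $\pi_1(T)\to\pi_1(\widehat W)$ is injective. Then $f$ is injective on $\pi_1(T)$.
\end{theorem}

\begin{proof}
The first claim is the case $T=W$ of the second. Choose labels on the components of $\partial W$ such that $\tau(W)(v)\neq 0$. Let $p$ be the characteristic of $K$ if it is positive, and any prime otherwise.

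Let $\widehat W'\to\widehat W$ be a connected finite covering and let $W'$ be the preimage of $W$, mapped to $X$ through $W$. Each component of $\partial W'$ projects homeomorphically onto a component of $\partial W$, and so inherits a label. Call the covering {\it good} if $\tau(W')(v')\neq 0$ for these labels $v'$. The trivial covering is good.

Step 1. {\it If $\widehat W'$ is good and $\psi:\pi_1(\widehat W')\to\ZZ/p$ is an epimorphism, then there is a good covering $\widehat W''\to\widehat W'$ with $\pi_1(\widehat W'')\subset\ker\psi$.}

The class $\psi$ is the reduction of a primitive class in $H^1(\widehat W';\ZZ)$. The latter is dual to a non-separating simple closed curve, which we choose in the interior of $W'$. Let $P$ be the operator obtained by cutting $W'$ along this curve. The $n$-fold cyclic covering of $W'$ dual to the curve is a cyclic chain of $n$ copies of the cut surface. By (B), its invariant is $\Tr(P^n)$. We know that $\Tr(P)\neq 0$, and we need a multiple $n$ of $p$ with $\Tr(P^n)\neq 0$. In characteristic $p$, we have $\Tr(P^p)=\Tr(P)^p\neq 0$. In characteristic zero, $P^p$ is not nilpotent, and so $\Tr(P^{pk})\neq 0$ for some $k\geq 1$.

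Step 2. {\it For any homomorphism $q$ from $\pi_1(\widehat W)$ to a finite $p$-group, there is a good covering $\widehat W'$ with $\pi_1(\widehat W')\subset\ker q$.}

Choose a good covering for which the order of $q(\pi_1(\widehat W'))$ is minimal. If this group is non-trivial, then it maps onto $\ZZ/p$, and Step 1 gives a good covering with a smaller image.

Step 3. Suppose that the kernel $N$ of $f_*:\pi_1(T)\to G$ is non-trivial. The group $\pi_1(T)$ has trivial centre. So $N$ contains a non-trivial commutator $\delta$ of two elements of $\pi_1(T)$. It is not a proper power in $\pi_1(T)$, and therefore it generates its centralizer there.

Endow $T$ with a hyperbolic metric with geodesic boundary. Let $\ell$ be the axis of $\delta$ in the universal covering of $T$. The action of $\pi_1(T)$ is proper and $\ell/\langle\delta\rangle$ is compact. Hence the elements $\gamma\notin\langle\delta\rangle$ of $\pi_1(T)$ with $\gamma\ell\cap\ell\neq\emptyset$ form finitely many double cosets $\langle\delta\rangle\gamma_k\langle\delta\rangle$. The commutators $[\gamma_k,\delta]$ are non-trivial in $\pi_1(T)\subset\pi_1(\widehat W)$. Choose a homomorphism $q$ from $\pi_1(\widehat W)$ to a finite $p$-group that kills none of them. Then $\ker q$ meets none of the double cosets, since $q(\delta^a\gamma_k\delta^b)=1$ would force $q(\gamma_k)$ to commute with $q(\delta)$.

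Let $\widehat W'$ be a good covering as in Step 2. Let $T'\subset W'$ be the component of the preimage of $T$ with fundamental group $\pi_1(T)\cap\pi_1(\widehat W')\subset\ker q$. Any element of this group either lies in $\langle\delta\rangle$ or moves $\ell$ off itself. So $\ell$ projects to a simple closed curve $C\subset T'$ representing $\delta^r$ for some $r\geq 1$. This curve is not contractible in $\widehat W'$, and it is null-homotopic in $X$ because $\delta\in N$. The genus of $W'$ is at least $2$. By Lemma~\ref{compress}, $\tau(W')=0$. This is a contradiction, since $\widehat W'$ is good.
\end{proof}

The restriction on the genus is necessary: the radical HQFT of $\bar L$ takes the value $2$ on every torus.

\subsection{The invariants of inessential surfaces}
A {\it surface subgroup} of $G$ is a subgroup isomorphic to $\Pi_g$ with $g\geq 2$.

\begin{theorem}\label{main}
For every HQFT $\tau$ there are connected finite coverings $X_1,\dots,X_m$ of $X$, scalars $z_j\in K^*$ and classes $\theta_j\in H^2(X_j;K^*)$ such that \eqref{formula} holds for all inessential closed connected $X$-surfaces of genus at least $2$.

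If $G$ has no surface subgroups, then \eqref{formula} holds for all closed connected $X$-surfaces of genus at least $2$. If $G$ has no free subgroups of rank $2$, then $\tau^{\rm rad}(W)=0$ for all connected $X$-surfaces of genus at least $2$, with arbitrary boundary.
\end{theorem}

\begin{proof}
Combine \eqref{split}, Lemma~\ref{ss} and Theorem~\ref{vanish}. For the last claim, take for $T$ a one-holed torus in $W$.
\end{proof}

Two closed connected $X$-surfaces are {\it virtually homologous} if, for every connected finite covering $X'\to X$ and every class in $H_2(X')$, they have the same number of lifts representing this class.

\begin{theorem}\label{separate}
For inessential closed connected $X$-surfaces $W,W'$ of genus at least $2$, the following conditions are equivalent.

(i) $\tau(W)=\tau(W')$ for all HQFTs over all fields.

(ii) $\tau(W)=\tau(W')$ for all semisimple HQFTs over $\CC$.

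(iii) $W$ and $W'$ have the same genus and are virtually homologous.
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). The HQFT with value $2^{g-1}$ shows that the genera are equal. By (C), for any connected finite covering $X'$ and any $\theta\in\Hom(H_2(X'),\CC^*)$, the sums of the values of $\theta$ on the lifts of $W$ and of $W'$ are equal. Distinct elements of $H_2(X')$ define distinct characters of the group $\Hom(H_2(X'),\CC^*)$. Distinct characters are linearly independent, and (iii) follows.
\end{proof}

For a subgroup $H\subset G$, let $X_H$ be the corresponding covering of $X$. The {\it type} of a closed connected $X$-surface $(W,f)$ consists of its genus, the group $H=f_*(\pi_1(W))$, and the class in $H_2(X_H)$ of the canonical lift of $W$. The last two data are considered up to simultaneous conjugation. Turaev \cite{tu3} observed that the type determines the number of lifts of $f_*$ to an extension of $G$ with finite kernel. The same is true for all HQFT invariants.

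\begin{theorem}\label{type}
Closed connected $X$-surfaces of genus at least $2$ that have the same type are not distinguished by any HQFT. If $G$ is finite, then those of different types are distinguished by an HQFT over $\CC$.
\end{theorem}

\begin{proof}
Let $(W,f)$ and $(W',f')$ have the same type. The lifts of $f$ to a covering $X'$ correspond bijectively to the covering maps $X_H\to X'$ over $X$, and similarly for $f'$. So the two surfaces are virtually homologous. If both are inessential, we apply Theorem~\ref{separate}.

Suppose that $W$ is essential. We claim that $W$ and $W'$ are equivalent. Surface groups are Hopfian, so $f'_*$ is also an isomorphism onto $H$. By the Dehn--Nielsen theorem, we can identify $W'$ with $W$ by a homeomorphism so that $f_*=f'_*$. It preserves the orientation because the two classes in $H_2(H)=\ZZ$ agree. After a homotopy, the lifts of $f$ and $f'$ to $X_H$ agree outside a disc, and differ on the disc by an element $a$ of $A=\pi_2(X)$. Sliding the disc along loops of $W$, we see that the homotopy class depends only on the image of $a$ in the group of coinvariants $A_H$. In the exact sequence $H_3(H)\to A_H\to H_2(X_H)$, the first group is zero. The two lifts are homologous, so $a$ vanishes in $A_H$. Thus $f$ and $f'$ are homotopic.

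If $G$ is finite, then all surfaces of genus at least $2$ are inessential. Suppose that $W$ and $W'$ have the same genus and are virtually homologous, and let $H,H'$ be the images of their fundamental groups. Then $W'$ has a lift to $X_H$ homologous to the canonical lift of $W$. So $H'$ is conjugate into $H$ and, by symmetry, $|H|=|H'|$. This lift is therefore surjective on $\pi_1$, and the types coincide. The claim now follows from Theorem~\ref{separate}.
\end{proof}

\section{Radical HQFTs and essential surfaces}\label{ess}

\subsection{Extremal surfaces}
For a closed surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of the numbers $\max(0,-\chi)$ over its components. A closed connected $X$-surface $W$ is {\it extremal} if $\chi_-(\Sigma)\geq n\chi_-(W)$ for every $n\geq 1$ and every closed $X$-surface $\Sigma$ representing $n$ times the class of $W$ in $H_2(X;\QQ)$. In other words, $W$ realizes the Gromov--Thurston norm of its class. It is {\it virtually extremal} if some lift of $W$ to a connected finite covering of $X$ is extremal.

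By Kneser's inequality, the identity map of a closed connected surface is extremal. By Gabai's theorem \cite[Corollary 6.18]{ga}, so is any connected embedded surface realizing the Thurston norm of its class in a closed oriented 3-manifold. The next lemma is a form of Bavard duality, compare \cite{bav, ca2}.

\begin{lemma}\label{dual}
If $(W,f)$ is extremal of genus $g\geq 2$, then there is an admissible cocycle $c$ on $G$ with $c(f_*)=2g-2$.
\end{lemma}

\begin{proof}
Let $\xi\in H_2(G;\QQ)$ be the class of $W$. Its $\ell^1$-seminorm in the bar complex is the infimum of $2\chi_-(\Sigma)/n$ over the closed surfaces $\Sigma\to K(G,1)$ representing $n\xi$, see \cite{bg} and \cite[Section 2.2]{ca1}. Such a map lifts to $X$ up to homotopy. The kernel of $H_2(X)\to H_2(G)$ consists of spherical classes. So, after taking several copies of $\Sigma$ and adding a sphere, we obtain a representative of the corresponding multiple of the class of $W$ in $H_2(X;\QQ)$. Extremality gives $\|\xi\|_1\geq 4g-4$. By the Hahn--Banach theorem, there is a real 2-cocycle $b$ on $G$ with $|b|\leq 1/2$ and with value $2g-2$ on $\xi$.

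Let $\RR\times G$ be the central extension defined by $b$. Its projection to $\RR$ is a quasimorphism of defect at most $1/2$. The homogenization $\psi$ of this projection is the identity on the central subgroup $\RR$. It is invariant under conjugation, additive on commuting elements, and of defect at most $1$, see \cite[Section 2.2 and Lemma 2.58]{ca2}. Let $\sigma(\alpha)$ be the unique lift of $\alpha\in G$ with $\psi(\sigma(\alpha))=0$. The section $\sigma$ respects the unit, inversion and conjugation. Its cocycle is $c(\alpha,\beta)=\psi(\sigma(\alpha)\sigma(\beta))$. So $c$ is admissible and cohomologous to $b$, and $c$ or $-c$ has the required value.
\end{proof}

\subsection{Degenerations of semisimple HQFTs}
Let $F$ be any algebraically closed field with a real valuation $\nu$, valuation ring $\OO$ and residue field $K$. An HQFT over $\OO$ has a generic fibre over $F$ and a special fibre over $K$. We call the special fibre a {\it degeneration} if the generic fibre is semisimple.

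\begin{theorem}\label{degen}
Let $K$ have characteristic zero and let $(W,f)$ be a closed connected $X$-surface of genus $g\geq 2$. Then $W$ is virtually extremal if and only if $\tau(W)\neq 0$ for some radical degeneration $\tau$. Moreover, $W$ is extremal if and only if such a degeneration exists with trivial action of $G$ on the algebra $R$ of the generic fibre.
\end{theorem}

\begin{proof}
Suppose that a lift of $W$ to a connected finite covering $X_H$ is extremal. Lemma~\ref{dual} gives an admissible cocycle $c$ on $H$ with value $2g-2$ on this lift. Consider the HQFT over $\OO$ with target $K(H,1)$ determined by the algebra $L$ of Lemma~\ref{lattice}. Transfer it to $K(G,1)$ and pull it back to $X$. The algebra $R$ of the resulting HQFT is a product of copies of $L_1$. So the generic fibre is semisimple and the special fibre $\tau$ is radical. By \eqref{ZL}, $\tau(W)$ is the number of lifts of $W$ on which $c$ takes the value $2g-2$. This number is positive. If $H=G$, then the action on $R$ is trivial.

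Conversely, consider an HQFT over $\OO$ with semisimple generic fibre and radical special fibre $\tau$, and assume that $\tau(W)\neq 0$. Let $e_i,X_j,z_j,\theta_j$ be the data of the generic fibre from Section~\ref{semis}. Let $\Sigma$ be a closed connected $X_j$-surface of genus $h$, with a disc mapped to $i\in I$. Removing the disc and projecting to $X$, we obtain a vector $y$ in the $\OO$-algebra $R$. By Lemma~\ref{ss}, $\epsilon(ye_i)=z_j^{h-1}\theta_j(\Sigma)$. Since $\epsilon(e_i)=z_j^{-1}$, this means that
$$ye_i=z_j^{\,h}\,\theta_j(\Sigma)\,e_i .$$
The eigenvalues of an endomorphism of a free $\OO$-module of finite rank lie in $\OO$. Hence
\begin{equation}\label{integral}
h\,\nu(z_j)+\nu(\theta_j(\Sigma))\geq 0 .
\end{equation}
If $\Sigma$ is a constant torus, then the eigenvalue is $z_j$, and the reduction of $y$ is nilpotent by Lemma~\ref{socle} and \eqref{ann}. Therefore $\nu(z_j)>0$.

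Define a homomorphism $\xi_j:H_2(X_j)\to\RR$ by $\xi_j=-2(\nu\circ\theta_j)/\nu(z_j)$. Then \eqref{integral} says that $\xi_j(\Sigma)\leq 2h$. If $h\geq 1$, we apply this inequality to a connected $n$-fold covering of $\Sigma$. Its genus is $n(h-1)+1$, and letting $n\to\infty$ we obtain $\xi_j(\Sigma)\leq 2h-2$. Summing over the components, we conclude that
\begin{equation}\label{MW}
\xi_j(\Sigma)\leq\chi_-(\Sigma)\quad\text{for all closed $X_j$-surfaces $\Sigma$.}
\end{equation}

The term of \eqref{formula} indexed by a lift $\tilde f:W\to X_j$ has valuation
$$\tfrac12\,\nu(z_j)\bigl(\chi_-(W)-\xi_j(\tilde f_*[W])\bigr)\geq 0 .$$
The sum of these terms has non-zero residue. So $\xi_j(\tilde f_*[W])=\chi_-(W)$ for some lift. If $\Sigma$ represents $n\tilde f_*[W]$ in $H_2(X_j;\QQ)$, then \eqref{MW} gives $\chi_-(\Sigma)\geq n\chi_-(W)$. Thus this lift is extremal. If $G$ acts trivially on $R$, then $X_j=X$ for all $j$, and $W$ itself is extremal.
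\end{proof}

\begin{corollary}
Let $X$ be a closed oriented hyperbolic 3-manifold. A closed connected $X$-surface $W$ of genus at least $2$ is essential if and only if $\tau(W)\neq 0$ for some radical HQFT $\tau$ over $\CC$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{vanish}. For the other, it suffices to show that an essential $W$ is virtually extremal. The image $H$ of $\pi_1(W)$ is either geometrically finite or the group of a fibre in a finite covering of $X$ fibred over the circle \cite[Theorem 4.1.2]{afw}. A fibre realizes the Thurston norm \cite{th} and so is extremal. A geometrically finite $H$ is a retract of a finite index subgroup of $G$, by the theorems of Agol \cite{ag} and Haglund and Wise \cite{hw}. The retraction is induced by a map from the corresponding covering of $X$ to $W$, which has degree one on the lift of $W$. This lift is extremal by Kneser's inequality.
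\end{proof}

\subsection{Malnormal and quasiconvex surface subgroups}
The following construction does not require $G$ to have any proper subgroups of finite index.

\begin{theorem}\label{height}
Let $\Sigma$ be an essential closed connected $X$-surface of genus at least $2$, and identify $\pi_1(\Sigma)$ with its image $H\subset G$. Assume that every non-trivial element of $G$ fixes only finitely many points of $G/H$, and that either $H$ is malnormal or $K$ has positive characteristic. Then there is a radical HQFT $\tau$ with $R=K[x]/(x^2)$ and with the following property. For any closed connected $X$-surface $(W,f)$ of genus at least $2$, the scalar $\tau(W)$ is the number of cosets $yH$ such that $y^{-1}f_*y$ is induced by an orientation preserving covering $W\to\Sigma$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{dual} to the identity map of $\Sigma=K(H,1)$. We obtain an admissible cocycle $c$ on $H$ whose value on any map $W\to\Sigma$ of degree $d$ is $d\chi_-(\Sigma)$. This value equals $\chi_-(W)$ if the map is an orientation preserving covering. Conversely, suppose that it equals $\chi_-(W)$. Then $d>0$, and by \eqref{ZL} the radical HQFT of $\bar L$ is non-zero on $W\to\Sigma$. By Theorem~\ref{vanish} this map is injective on $\pi_1$, and so is homotopic to a covering. The theorem now follows from Lemma~\ref{induce} and (D).
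\end{proof}

In particular, $\tau(\Sigma)=1$ if $H$ is malnormal, in any characteristic.

\begin{corollary}
Let $G$ be word-hyperbolic and let $\Sigma$ be an essential closed connected $X$-surface of genus $g\geq 2$ whose group $H$ is quasiconvex in $G$. If the characteristic of $K$ is a sufficiently large prime, then there is a radical HQFT $\tau$ with $\tau(\Sigma)\neq 0$. If $X$ is aspherical, then $\tau$ vanishes on all closed connected $X$-surfaces of genus $g$ that are not equivalent to $\Sigma$.
\end{corollary}

\begin{proof}
A quasiconvex subgroup has finite height \cite{gmrs}: there is an $n$ such that any $n+1$ distinct points of $G/H$ have a finite common stabilizer. Since $H$ is torsion-free, a non-trivial element of $G$ fixes at most $n$ points. Let $\tau$ be the HQFT of Theorem~\ref{height}. Then $\tau(\Sigma)$ is the image of an integer between $1$ and $n$, and is non-zero if the characteristic exceeds $n$. For the last claim, note that a covering between closed surfaces of the same genus $g\geq 2$ is a homeomorphism.
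\end{proof}

Gromov asked whether every one-ended hyperbolic group has a surface subgroup. We see that, for hyperbolic $G$, the existence of a radical HQFT which is non-zero on a closed connected surface of genus at least $2$ lies between the two forms of this property. It follows from the existence of a quasiconvex surface subgroup, and it implies the existence of a surface subgroup.

\subsection{Examples}
\begin{example}
Let $G$ be the group $PSL_2(\RR)$ with the discrete topology, and let $X=K(G,1)$. The translation number is a homogeneous quasimorphism of defect $1$ on the universal covering group of $PSL_2(\RR)$. As in the proof of Lemma~\ref{dual}, it gives an admissible cocycle $c$, and $c(\rho)$ is the Euler number of $\rho$. By Goldman's theorem \cite{go}, the Euler number equals $2g-2$ exactly on one of the two components of discrete faithful representations of $\Pi_g$. By \eqref{ZL}, the characteristic function of this component is the invariant of an HQFT in which every circle has a 2-dimensional space.
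\end{example}

\begin{example}
The converse of Theorem~\ref{vanish} fails for some finitely presented groups. Let
$$H=\langle\alpha_1,\beta_1,\alpha_2,\beta_2\mid[\alpha_1,\beta_1]=[\alpha_2,\beta_2]\rangle,\qquad \gamma=[\alpha_1,\beta_1].$$
Let $H'$ be the HNN-extension of $H$ with stable letter $u$ and relations $u\alpha_2u^{-1}=\alpha_1$, $u\beta_2u^{-1}=\beta_1$. Then $u$ and $\gamma$ generate a subgroup isomorphic to $\ZZ^2$. Let $Q$ be Higman's group \cite{hi}. It is finitely presented, has elements of infinite order, and has no non-trivial finite quotients. Let $G$ be the amalgam of $H'$ and $Q\times\ZZ$ along $\ZZ^2$, where $u$ is identified with an element of infinite order in $Q$, and $\gamma$ with a generator of $\ZZ$. The inclusion $H\subset G$ defines an essential surface $\Sigma$ of genus $2$ in $X=K(G,1)$.

Let $\tau$ be any HQFT with target $X$, and let $V$ be its underlying crossed $G$-algebra \cite{tu1}. The group $Q$ centralizes $\gamma$, and so acts on $V_{\gamma^{-1}}$. This action is trivial, because finitely generated linear groups are residually finite. Hence
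$$\omega(\beta_2,\alpha_2)=\varphi_u(\omega(\beta_2,\alpha_2))=\omega(\beta_1,\alpha_1),$$
and $\tau(\Sigma)=\epsilon(\omega(\alpha_1,\beta_1)\,\omega(\beta_1,\alpha_1))$. The last expression is the invariant of a surface of genus $2$ whose fundamental group maps into the free group $\langle\alpha_1,\beta_1\rangle$. This surface is inessential. So $\tau(\Sigma)=0$ for every radical $\tau$.
\end{example}

\end{document}
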